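\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\D{\Delta}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\La{\Lambda}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\1{\mathbf{1}}
\newcommand{\proof}{\noindent{\sf Proof.\ }}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\vskip 4mm}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\title{An integral test for recurrence of the random walk with drift $\rho(t)\,x^\a/t^\b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random walk on the half-line with drift $\rho(t)x^\a/t^\b$, where $(\a,\b)$ lies on the critical line $2\b=1+\a$ of Menshikov and Volkov. For $|\a|<1$ and constant $\rho$ the walk is known to be recurrent. For non-decreasing $\rho$ we give a necessary and sufficient condition for recurrence, which at $\a=0$ takes the form of the Kolmogorov--Petrovsky--Erd\H{o}s test. The transition occurs at an explicit multiple of $(\log\log t)^{(1-\a)/2}$. The walk need not be Markov, and its jumps need only be dominated by a square-integrable variable. We also obtain exact tests at the two endpoints $\a=\pm1$, and apply the results to urns.
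\end{abstract}

\noindent{\bf Keywords:} random walks, recurrence, integral tests, urn models, martingales.

\noindent{\bf Subject classification:} primary 60G42, 60F15; secondary 60J10.

\section{Introduction}

Let $X_t$, $t=0,1,\dots$, be a process on $\R_+$ adapted to a filtration $\F_t$, with fixed $X_0$ and integrable jumps $D_t=X_t-X_{t-1}$. Write $\E_t$ and $\P_t$ for conditioning on $\F_t$, and let $\mu_t=\E_tD_{t+1}$ be the drift. Fix $a>0$. We call the process {\em recurrent} if a.s.\ $X_t\le a$ infinitely often, and {\em transient} if $X_t\to\infty$ a.s.

Motivated by a question of Freedman~\cite{Fr} on urns, Menshikov and Volkov~\cite{MV} studied Markov walks with bounded jumps and drift $\rho X_t^\a/t^\b$. For $|\a|<1$ they proved recurrence when $2\b>1+\a$ and transience when $2\b<1+\a$. They left the line $2\b=1+\a$ open, except at $\a=0$. On this line the corresponding diffusion is recurrent for every $\rho$, by a result of Gradinaru and Offret~\cite{GO}. Ngoc and Nguyen~\cite{NN} have recently proved the same for the walk. They also removed the Markov property, and required only that the squared jumps be uniformly integrable. (A different criterion is stated in~\cite{Ab}; it is explained in~\cite{NN} why it does not apply to this model.)

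Thus, on the critical line, a constant $\rho$ gives recurrence and $\rho=t^\eps$ gives transience. The purpose of this paper is to find the exact boundary between the two. Let $|\a|<1$ and $\b=(1+\a)/2$, and write the drift as
\begin{equation}\label{eq_b}
 b(t,x)=\rho(t)\frac{x^\a}{t^\b}=\frac{x}{2t}\left(\frac{\ph(t)\sqrt t}{x}\right)^{1-\a},
 \qquad \ph(t)=(2\rho(t))^{\frac1{1-\a}},
\end{equation}
where $\ph$ is positive and non-decreasing. Suppose that the jumps have conditional second moment $\sigma^2$. We show that the walk is recurrent if the series
\begin{equation}\label{eq_test}
 \sum_t\frac1t\left[\ph(t)\,e^{-\ph(t)^2/(2\sigma^2)}\right]^{\g},\qquad \g=\frac{1-\a}{1+\a},
\end{equation}
diverges, and transient if it converges (Theorems~\ref{t1} and~\ref{t2}, Corollary~\ref{c1}). For example, if $\rho(t)=\kappa(\log\log t)^{(1-\a)/2}$, then the walk is recurrent exactly when
\begin{equation}\label{eq_kappa}
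 \kappa\le\frac12\left(2\sigma^2\,\frac{1+\a}{1-\a}\right)^{(1-\a)/2}.
\end{equation}
If $\ph^2=(2\sigma^2/\g)(\log\log t+c\log\log\log t)$, it is recurrent exactly when $c\le1+\g/2$. At the endpoints $(\a,\b)=(1,1)$ and $(-1,0)$ the tests look different, and we find them too (Theorems~\ref{t3} and~\ref{t4}).

For $\a=0$ the walk behaves like a centred walk plus $\ph(t)\sqrt t$, and (\ref{eq_test}) is the classical series for upper and lower functions. See Erd\H{o}s~\cite{Er}, Feller~\cite{Fe} and Bai~\cite{Bai} for independent jumps, and~\cite{JJS} for martingales. Our use of truncated variances follows Feller. For $\a\ne0$ the drift cannot be subtracted from the walk, and we know of no earlier test.

The series can be guessed as follows. On the time scale $\log t$, the process $X_t/\sqrt t$ is close to a diffusion in a potential well centred at $\ph$, and the bracket in (\ref{eq_test}), raised to the power $\g$, is the order of the rate at which this diffusion escapes to $0$. The change of variables is the one used in~\cite{GO}, and the idea of deriving such tests from an ergodic diffusion goes back to Motoo~\cite{Mo}. Our proofs use no diffusion approximation. As in~\cite{MV,NN}, they rest on Lyapunov functions for the walk itself.

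We shall use the following hypotheses, each assumed to hold a.s.\ for all $t$.

\medskip\noindent{\bf (H0)}\quad Bounded second moments: $\E_tD_{t+1}^2\le B_1$.

\medskip\noindent{\bf (H1)}\quad Dominated jumps: there is a variable $\xi\ge0$ with $B_1:=\E\xi^2<\infty$ such that $\P_t(|D_{t+1}|>u)\le\P(\xi>u)$ for all $u\ge0$.

\medskip\noindent{\bf (H2)}\quad Non-degeneracy: there are $K,B_2>0$ such that $\E_t(D_{t+1}^2;|D_{t+1}|\le K)\ge B_2$ on $\{X_t>a\}$.

\medskip\noindent{\bf (H3)}\quad Short stays in $[0,a]$: with $\eta(t)=\inf\{s\ge t:X_s>a\}$, we have $\eta(0)<\infty$, and $\E_t(\eta(t)-t)\le B_3$ on $\{X_{t-1}>a\ge X_t\}$.

\medskip\noindent
Clearly (H1) implies (H0). All four follow from the hypotheses of~\cite{MV}, and (H0), (H2), (H3) follow from those of~\cite{NN}. Nothing below changes if $[0,a]$ is replaced by $[0,a)$ throughout.

To allow for unbounded jumps, we measure the noise by
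$$
 v_t=\E_t\left(D_{t+1}^2;\ |D_{t+1}|\le\ell_t\right),\qquad \ell_t=\sqrt t/\log^2t .
$$
We compare it with a deterministic positive sequence $\sigma_t^2$ which has bounded variation and a positive limit; a constant is the main example. The general form of (\ref{eq_test}) is
$$
 J=\sum_t\frac{\La(\ph(t),\sigma_t^2)}t,\qquad \La(R,w)=R^\g e^{-\g R^2/(2w)}.
$$

Section~\ref{sec_tech} collects the lemmas. Transience is proved in Section~\ref{sec_tr} and recurrence in Section~\ref{sec_rec}. Section~\ref{sec_spec} treats the two endpoints and shows that (H1) cannot be replaced by uniform integrability. Urns are discussed in Section~\ref{sec_urn}.

\section{Technical facts}\label{sec_tech}

The letters $c,C$ denote positive constants which may change from line to line. They do not depend on the time or on the parameter $R$ below. ``For large $t$'' means for all $t$ beyond a deterministic bound, and we often write $D$ for $D_{t+1}$.

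Under (H3), $X_T>a$ for infinitely many $T$. Hence, by L\'evy's zero--one law, transience follows once we show that for large $T$
\begin{equation}\label{eq_levy}
 \P_T(X_t\to\infty)\ge c\quad\text{on }\{X_T>a\}.
\end{equation}
For recurrence we use the conditional Borel--Cantelli lemma: if $A_j\in\mathcal G_{j+1}$ for a filtration $\mathcal G_j$, then a.s.\ infinitely many $A_j$ occur on the event $\{\sum\P(A_j\mid\mathcal G_j)=\infty\}$.

In the first two lemmas $g_t$ is a positive sequence with $g_t\le g_{t+1}\le(1+\bar\rho/t)g_t$ for some constant $\bar\rho$. Put $M_t=X_t/g_t$ and $d_t=(g_{t+1}/g_t-1)X_t$. Then
\begin{equation}\label{eq_M}
 M_{t+1}-M_t=\frac{D_{t+1}-d_t}{g_{t+1}},\qquad 0\le\frac{d_t}{g_{t+1}}\le\frac{\bar\rho M_t}t .
\end{equation}
Since $(D-d)^2\ge D^2/2-d^2$, hypothesis (H2) gives, on $\{X_t>a\}$,
\begin{equation}\label{eq_Mvar}
 \E_t\left((M_{t+1}-M_t)^2;|D|\le K\right)\ge\frac{B_2}{2g_{t+1}^2}-\frac{\bar\rho^2M_t^2}{t^2}.
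\end{equation}
The argument of these two lemmas is modelled on proofs of non-convergence to unstable points, as in~\cite{Pe}.

\begin{lemma}\label{l_reach}
Assume (H0), (H2), (H3). Let $T$ be large, $r\ge(a+K)/g_T$ and $\tau=\inf\{t\ge T:M_t\ge r\}$. Suppose that $\mu_t\ge d_t$ on $\{X_t>a,\ T\le t<\tau\}$. Then
$$
 \E_T\sum_{T\le t<\tau}g_{t+1}^{-2}\le C_0r^2\quad\text{on }\{X_T>a\},
$$
where $C_0$ depends only on $B_1,B_2,B_3$.
\end{lemma}
\proof We may assume $M_T<r$. Fix $n>T$, put $\tau'=\tau\wedge n$, and let
$$
 N=\sum_{T\le t<\tau'}g_{t+1}^{-2}\1_{\{X_t>a\}},\qquad N'=\sum_{T\le t<\tau'}g_{t+1}^{-2}.
$$
A stay in $[0,a]$ beginning at time $s$ adds at most $g_s^{-2}(\eta(s)-s)$ to $N'$, while the time $s-1$ adds $g_s^{-2}$ to $N$. So (H3) gives $\E_TN'\le(1+B_3)\E_TN$.

Let $F(m)=m^2$ for $m\le2r$ and $F(m)=4r(m-r)$ for $m\ge2r$, and let $Z_t=F((X_t\vee a)/g_t)$. Suppose $t<\tau$. If $X_t\le a$, then $Z_{t+1}-Z_t\ge-a^2(g_t^{-2}-g_{t+1}^{-2})$. If $X_t>a$, then $|D|\le K$ implies $M_{t+1}\le2r$; as $F$ is convex and increasing, $\E_tZ_{t+1}-Z_t$ is at least the right side of (\ref{eq_Mvar}). Summing over $t$, we get for large $T$
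$$
 \tfrac12B_2\,\E_TN\le\E_TZ_{\tau'}+2r^2.
$$
On the other hand $Z_{\tau'}\le4r(r+|D_{\tau'}|/g_{\tau'})$, and $u\le Ar+u^2/(Ar)$ for all $A,u>0$. By (H0),
$$
 \E_TZ_{\tau'}\le4(1+A)r^2+(4B_1/A)\,\E_TN'.
$$
With $A=16B_1(1+B_3)/B_2$ these three inequalities give $\E_TN'\le C_0r^2$. Let $n\to\infty$. \Cox

\begin{lemma}\label{l_surv}
Assume (H0), (H2), (H3) and $\sum g_t^{-2}<\infty$. If $\mu_t\ge d_t$ on $\{a<X_t\le g_t\}$ for large $t$, then $X_t$ is transient.
\end{lemma}
\proof Let $S^2=\sum_{t\ge T}g_{t+1}^{-2}$. Then $S\to0$ as $T\to\infty$. Also $g_TS\ge c\sqrt T$, because $g_{2T}\le e^{\bar\rho}g_T$. Take $\d=(2C_0)^{-1/2}$ and $r=\d S$. By Lemma~\ref{l_reach}, $\P_T(\tau<\infty)\ge1/2$ on $\{X_T>a\}$.

Let $h(m)=((AS-m)^+)^2$, where $A>\d$ is a constant, and let $T$ be so large that $2AS\le1$ and $g_Tr/2>a$. For $t\ge T$ and $M_t>r/2$ we claim that
$$
 \E_th(M_{t+1})-h(M_t)\le2B_1g_{t+1}^{-2}+8\bar\rho^2A^2S^2t^{-2}.
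$$
If $M_t\le2AS$, this follows from (\ref{eq_M}), since $h'\le0$ and $h''\le2$. If $M_t>2AS$, then $M_{t+1}\ge AS-|D|/g_{t+1}$, so $h(M_{t+1})\le D^2/g_{t+1}^2$.

For large $T$ the right sides add up to at most $(2B_1+1)S^2$. By optional stopping, the conditional probability that $M_t\le r/2$ at some time after $\tau$ is at most
$$
 \frac{(A-\d)^2+2B_1+1}{(A-\d/2)^2}.
$$
This is less than $1$ if $A$ is large. As $g_t\to\infty$, we obtain (\ref{eq_levy}). \Cox

\begin{lemma}\label{l_sqrt}
Assume (H2), and let $\d_0=aB_2/(8(a+K))$. On $\{X_t>a\}$,
$$
 \E_t\sqrt{X_{t+1}}-\sqrt{X_t}\le\frac{X_t\mu_t-2\d_0}{2X_t^{3/2}}.
$$
\end{lemma}
\proof Use the identity
\begin{equation}\label{eq_sqrt}
 \sqrt{x+D}-\sqrt x=\frac D{2\sqrt x}-\frac{D^2}{2\sqrt x\,(\sqrt{x+D}+\sqrt x)^2},
\end{equation}
and note that $(\sqrt{x+D}+\sqrt x)^2\le4(1+K/a)x$ when $x>a$ and $|D|\le K$. \Cox

From here until Section~\ref{sec_spec}, $|\a|<1$. Put $Y_t=X_t/\sqrt t$ and
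$$
 \D=Y_{t+1}-Y_t=\frac{D_{t+1}}{\sqrt{t+1}}-\theta_tY_t,\qquad
 \frac1{2(t+1)}\le\theta_t\le\frac1{2\sqrt{t(t+1)}},
$$
where $\theta_t=1-\sqrt{t/(t+1)}$. For $R,w>0$ define
$$
 m(y)=m_R(y)=\frac{R^{1-\a}y^\a-y}2,\qquad
 V(y)=\frac2w\int_0^ym(u)\,du .
$$
A direct computation gives $V(R)=\g R^2/(2w)$, so that $\La(R,w)=R^\g e^{-V(R)}$. Since $b(t,X_t)=\ph(t)^{1-\a}Y_t^\a/(2\sqrt t)$, we have
\begin{align}
 \E_t\D&\ge m_R(Y_t)/\sqrt{t(t+1)}&&\text{if }\mu_t\ge b(t,X_t),\ R\le\ph(t),\label{eq_low}\\
 \E_t\D&\le m_R(Y_t)/t+Y_t/(2t^2)&&\text{if }\mu_t\le b(t,X_t),\ R\ge\ph(t).\label{eq_up}
\end{align}

\begin{lemma}\label{l_pot}
Fix $\d\in(0,1]$. For large $R$, uniformly for $w$ in a compact subset of $(0,\infty)$:
\begin{itemize}
\item[(a)] $m(y)$ has the sign of $R-y$, and $c|R-y|\le|m(y)|\le C|R-y|$ for $y\ge R/2$;
\item[(b)] $m\ge cR^{\min(1,\g)}$ on $[\d R^{-\g}/2,R/2]$;
\item[(c)] on $[0,R]$ we have $c(R^\g y)^{1+\a}\le V(y)\le C(R^\g y)^{1+\a}$ and $V(R)-V(y)\ge c(R-y)^2$, and $0\le V(R)-V(y)\le C$ for $|y-R|\le2$;
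\item[(d)] $|m|,|m'|,|m''|\le R^C$ on $[\d R^{-\g}/2,R+2]$.
\end{itemize}
\end{lemma}
\proof We have $m_R(y)=Rm_1(y/R)$. The function $m_1(z)=(z^\a-z)/2$ has a single zero in $(0,\infty)$, at $z=1$, and this zero is simple. It is of order $z^\a$ on $(0,1/2]$ and of order $-z$ at infinity. Together with $R^{1-\a}=R^{\g(1+\a)}$, this gives all the claims. \Cox

The last lemma lets us freeze the parameters without assuming that $\ph$ is smooth.

\begin{lemma}\label{l_block}
Suppose $\ph(t)\to\infty$. The times with $\ph(t)\ge1$ can be split into finite intervals, called {\em blocks}, each with an integer {\em level} $k\ge1$, such that:
\begin{itemize}
\item[(a)] on a block of level $k$ we have $k\le\ph(t)^2<k+1$, and $\sigma_t^2$ oscillates by at most $1/k$;
\item[(b)] there are at most $Ck$ blocks of level $k$;
\item[(c)] for large $k$ and $t$ in a block of level $k$, if $|R^2-\ph(t)^2|\le1$ and $|w-\sigma_t^2|\le2/k$, then $c\le\La(R,w)/\La(\ph(t),\sigma_t^2)\le C$.
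\end{itemize}
\end{lemma}
\proof The times with $k\le\ph(t)^2<k+1$ form a finite interval. Run through it, and start a new block whenever the oscillation of $\sigma_t^2$ would exceed $1/k$. Each such cut uses up at least $1/k$ of the total variation of $\sigma_t^2$, which gives (b). In (c), $R^2/w$ differs from $\ph(t)^2/\sigma_t^2$ by a bounded amount. \Cox

\section{Transience}\label{sec_tr}

\begin{thm}\label{t1}
Let $|\a|<1$, and assume (H2) and (H3). Suppose that for large $t$ we have $\mu_t\ge0$ on $\{X_t>a\}$, and
$$
 \mu_t\ge b(t,X_t)\quad\text{on }\{a<X_t\le\ph(t)\sqrt t\}.
$$
Then $X_t$ is transient in each of the following cases:
\begin{itemize}
\item[(i)] (H1) holds, $v_t\le\sigma_t^2$ on $\{a<X_t\le\ph(t)\sqrt t\}$ for large $t$, and $J<\infty$;
\item[(ii)] (H0) holds and $\sum1/(t\ph(t)^2)<\infty$.
\end{itemize}
\end{thm}
Part (i) is the sharp statement. Part (ii) covers any positive power $\ph(t)=t^\eps$, so it contains the transience theorems of~\cite{MV,NN} for $2\b<1+\a$.

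\medskip
\proof We start with (ii). Let $\psi_t=2^{-1/(1-\a)}\ph(t)\sqrt t$, so that $b(t,x)\ge x/t$ for $x\le\psi_t$. Put $g_t=\min_{1\le s\le t}t\psi_s/s$. Then $g_t\le\psi_t$ and $g_t\le g_{t+1}\le(1+1/t)g_t$. Since $\ph$ is non-decreasing,
$$
 g_t^{-2}\le\frac C{t^2}\max_{s\le t}\frac s{\ph(s)^2}\le\frac C{t^2}\sum_{s\le t}\ph(s)^{-2}.
$$
Hence $\sum g_t^{-2}<\infty$, and Lemma~\ref{l_surv} applies. The rest of the proof concerns (i).

\step{Step 1: regularizing $\ph$.}
The hypotheses on $\mu_t$ and $v_t$ remain true if $\ph$ is decreased. For large $t$ define recursively
$$
 \tilde\ph(t)=\min\left\{\ph(t),\ \sqrt{A\log\log t},\ \tilde\ph(t-1)+\tfrac12\log\tfrac t{t-1}\right\},
$$
starting from the minimum of the first two entries. This function is non-decreasing, and its series $J$ converges if $A$ is large. Indeed, the times at which the minimum is the first or the second entry contribute a finite amount. The remaining times contribute at most $C\sum(\tilde\ph(t)-\tilde\ph(t-1))e^{-c\tilde\ph(t)^2}<\infty$.

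We replace $\ph$ by $\tilde\ph$. The convergence of $J$ forces $\ph\to\infty$, and by monotonicity $J\ge ce^{-C\ph(t)^2}\log t$ for large $t$. So, for large $s\le t$,
\begin{equation}\label{eq_reg}
 c\log\log t\le\ph(t)^2\le C\log\log t,\qquad \ph(t)-\ph(s)\le\tfrac12\log(t/s).
\end{equation}

On a block of level $k$, let $R_t=\sqrt k$ and let $w_t$ be the maximum of $\sigma_s^2$ over the block. Then $\sum\La(R_t,w_t)/t<\infty$ by Lemma~\ref{l_block}. Call the jump $D_{t+1}$ {\em big} if $|D_{t+1}|>\sqrt t$. By (H1), the conditional probability of a big jump after time $T$ is at most $\sum_{t\ge T}\P(\xi>\sqrt t)$, which tends to $0$. Given a large starting time $T$, let $\tau$ be the first $t>T$ at which either $Y_t\le R_t^{-\g}$ or $D_t$ is big. Note that $Y_t>R_t^{-\g}$ implies $X_t>a$ for large $t$.

\step{Step 2: a crude bound.}
Write $y=Y_t$. Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, and $\E_t(|D|;|D|>\sqrt t)\le B_1/\sqrt t$, we get
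$$
 \E_t\left(e^{-Y_{t+1}};|D|\le\sqrt t\right)\le\exp\left(-y-\E_t\D+2B_1/t\right).
$$
If $R_t^{-\g}<y\le0.9\ph(t)$, then $\E_t\D\ge(2B_1+1)/t$ for large $t$, by (\ref{eq_low}) and Lemma~\ref{l_pot}(a),(b). If $y>0.9\ph(t)$, then $\E_t\D\ge-y/(2t)$. Therefore, for large $t$ and $y>R_t^{-\g}$,
\begin{equation}\label{eq_crude}
 (t+1)\,\E_t\left(e^{-Y_{t+1}};|D|\le\sqrt t\right)\le te^{-y}+e^{-0.8\ph(t)}\1_{\{y>0.9\ph(t)\}}.
\end{equation}
Suppose that $Y_T\ge0.9\ph(T)$. By (\ref{eq_reg}), $e^{-0.8\ph(s)}\le(t/s)^{0.4}e^{-0.8\ph(t)}$ for $s\le t$. Summing (\ref{eq_crude}) therefore gives
\begin{equation}\label{eq_u}
 \E_T\left(e^{-Y_t};\tau>t\right)\le3e^{-0.8\ph(t)},\qquad t\ge T.
\end{equation}

\step{Step 3: the Lyapunov function.}
Fix a smooth non-decreasing $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. With $R=R_t$ and $w=w_t$, set
$$
 h(y)=h_t(y)=R^\g\int_y^\infty e^{-V(u)}\chi(R-u)\,du,\qquad y\ge0.
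$$
This function vanishes on $[R,\infty)$, and $-R^\g\le h'\le0$. It is convex, because $h''=R^\g e^{-V}(V'\chi(R-y)+\chi'(R-y))\ge0$. By Lemma~\ref{l_pot}(c),
\begin{equation}\label{eq_Lh}
 h(R^{-\g})\ge c,\qquad mh'+\frac w2h''=\frac w2R^\g e^{-V}\chi'(R-y)\le C\La(R,w).
\end{equation}
Let $\Psi_t(y)=R^C(\1_{\{y\le R/2+2\}}+e^{-cR^2})$. By Lemma~\ref{l_pot}(c),(d), the constants can be chosen so that $\Psi_t(y)$ bounds $h$ and its first three derivatives on $[\max(y-2,R^{-\g}/2),\infty)$. For any such choice, (\ref{eq_u}) gives, for large $T$,
\begin{equation}\label{eq_Psi}
 \E_T(\Psi_t(Y_t);\tau>t)\le e^{-R_t/4}.
\end{equation}

We claim that, for large $t$ and $y=Y_t>R^{-\g}$,
\begin{equation}\label{eq_step}
 \E_t\left(h(Y_{t+1});|D|\le\sqrt t\right)\le h(y)+C\La(R,w)/t+\Psi_t(y)\,\omega_t,
\end{equation}
after increasing the constant $C$ in $\Psi_t$ if necessary, where
$$
 \omega_t=\frac1{t\log^2t}+\E\left(\min\Big(\frac{\xi^2}t,\frac\xi{\sqrt t}\Big);\ \xi>\ell_t\right).
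$$
If $y>R+2$, the left side of (\ref{eq_step}) vanishes. So let $y\le R+2$, and consider the size of the jump.

If $|D|\le\ell_t$, then $|\D|\le2/\log^2t\le R^{-\g}/2$, and
$$
 h(y+\D)\le h(y)+h'(y)\D+\tfrac12h''(y)\D^2+\Psi_t(y)|\D|^3.
$$
If $\ell_t<|D|\le\sqrt t$, then $|\D|\le2|D|/\sqrt t\le2$, and
$$
 h(y+\D)\le h(y)+h'(y)\D+\Psi_t(y)\D^2.
$$
The last bound is Taylor's formula when $y+\D\ge R^{-\g}/2$. Otherwise $y\le R/2$ and $|\D|\ge R^{-\g}/2$, and it follows from $|h'|\le R^\g$.

Now take expectations, using
\begin{gather*}
 \E_t(\D^2;|D|\le\ell_t)\le v_t/t+CR^2t^{-3/2},\qquad \E_t(|\D|^3;|D|\le\ell_t)\le C\omega_t,\\
 \E_t(\D^2;\ell_t<|D|\le\sqrt t)+\E_t(|\D|;|D|>\sqrt t)\le4\omega_t .
\end{gather*}
The last of these is where (H1) enters. For $y\le R$ we have $v_t\le w$, and $\E_t\D\ge m(y)/t-R^C/t^2$ by (\ref{eq_low}). For $y>R$ we have $h'(y)=h''(y)=0$. In both cases the main terms add up to at most $h(y)+(mh'+wh''/2)(y)/t$, and (\ref{eq_Lh}) gives (\ref{eq_step}).

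\step{Step 4: summing the errors.}
For large $u$, the condition $\ell_t<u$ implies $t\le Cu^2\log^4u$. Hence
$$
 \sum_{t\ge16:\ \ell_t<u}\frac{\min(u^2/t,u/\sqrt t)}{\log\log t}
 \le\sum_{t\le u^2}\frac u{\sqrt t}+\sum_{u^2<t\le Cu^2\log^4u}\frac{u^2}{t\log\log t}\le Cu^2.
$$
As $\E\xi^2<\infty$, this shows that $\sum\omega_t/\log\log t<\infty$. By (\ref{eq_reg}), $\sum\omega_te^{-R_t/4}<\infty$ as well.

Still assuming $Y_T\ge0.9\ph(T)$, put $H_t=\E_T(h_t(Y_t);\tau>t)$ and $p_t=\P_T(\tau=t,\ D_t\text{ is not big})$. By (\ref{eq_Psi}), $H_t\le e^{-R_t/4}$ for all $t\ge T$. On the event defining $p_{t+1}$ we have $Y_{t+1}\le R_t^{-\g}$, so $h_t(Y_{t+1})\ge c$. Moreover $h_{t+1}=h_t$ unless a block starts at $t+1$. Thus (\ref{eq_step}) and (\ref{eq_Psi}) give
$$
 H_{t+1}+cp_{t+1}\le H_t+\frac{C\La(R_t,w_t)}t+\omega_te^{-R_t/4}+e^{-R_{t+1}/4}\1_{\{\text{a block starts at }t+1\}}.
$$
The last three terms are summable in $t$; for the last one, this is because $\sum_kke^{-\sqrt k/4}<\infty$. So $\sum_{t>T}p_t$ is uniformly small for large $T$. On $\{\tau=\infty\}$ we have $X_t>R_t^{-\g}\sqrt t\to\infty$. We conclude that for large $T$
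\begin{equation}\label{eq_well}
 \P_T(X_t\to\infty)\ge1/2\quad\text{on }\{Y_T\ge0.9\ph(T)\}.
\end{equation}

\step{Step 5: reaching the well.}
Let $X_T>a$. Lemma~\ref{l_reach}, with $g\equiv1$ and $r=\sqrt{T/(2C_0)}$, shows that with probability at least $1/2$ there is a time $T_1\in[T,2T]$ with $Y_{T_1}\ge\d_1:=1/(2\sqrt{C_0})$. Take the first such time, define $\tau$ starting from $T_1$, and let $\tau'$ be the minimum of $\tau$ and the first $t\ge T_1$ with $Y_t\ge0.9\ph(t)$.

By (\ref{eq_crude}), the process $te^{-Y_t}$, set to zero at a big jump and stopped at $\tau'$, is a supermartingale. Since $te^{-0.9\ph(t)}\to\infty$, we get $\tau'<\infty$ a.s. Also, the probability of falling to $R_t^{-\g}$ at time $\tau'$ without a big jump is at most $\exp(-\d_1+R_T^{-\g})\le e^{-\d_1/2}$. As big jumps have small probability, $Y_{\tau'}\ge0.9\ph(\tau')$ with probability at least $c$. Together with (\ref{eq_well}), this proves (\ref{eq_levy}). \Cox

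\section{Recurrence}\label{sec_rec}

In this direction no upper bound on the moments of the jumps is needed.

\begin{thm}\label{t2}
Let $|\a|<1$, and assume (H2). Suppose that for large $t$
$$
 \mu_t\le b(t,X_t)\ \text{ on }\{X_t>a\},\qquad
 v_t\ge\sigma_t^2\ \text{ on }\{a<X_t\le(\ph(t)+2)\sqrt t\}.
$$
If $J=\infty$, then $X_t$ is recurrent.
\end{thm}
By (H2), the choice $\sigma_t^2=B_2$ is always allowed. The case of bounded $\ph$ therefore contains the recurrence theorem of~\cite{NN}.

\medskip
\proof If $\ph$ is bounded, replace $\sigma_t^2$ by $B_2$ and $\ph$ by $\max(\ph,c\sqrt{\log\log t})$ with a small $c$; the series still diverges. So we may assume $\ph\to\infty$. Fix a large $T_*$ and let $\nu=\inf\{t\ge T_*:X_t\le a\}$. It is enough to show that $\nu<\infty$ a.s.

\step{Step 1: a crude bound.}
Let $X_t>a$, and write $\ph=\ph(t)$. We have $X_t\mu_t\le\ph^{1-\a}Y_t^{1+\a}/2$. By Lemma~\ref{l_sqrt}, the drift of $\sqrt{X_t}$ is negative if $Y_t\le c\ph^{-\g}$, and in any case it is at most $(\ph/Y_t)^{1-\a}\sqrt{X_t}/(4t)$. This bound is at most $\sqrt{X_t}/(8t)$ if $Y_t\ge C\ph$, and at most $\ph^Ct^{-3/4}$ if $c\ph^{-\g}\le Y_t\le C\ph$. So $u_t=\E(\sqrt{X_t};\nu>t)$ satisfies
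$$
 u_{t+1}\le\left(1+\frac1{8t}\right)u_t+\ph(t)^Ct^{-3/4}.
$$
As $\ph$ is non-decreasing, it follows that
\begin{equation}\label{eq_apriori}
 \E\left(\sqrt{Y_t};\nu>t\right)\le C\ph(t)^C .
\end{equation}

\step{Step 2: long blocks.}
For a block of level $k$, let $R=\sqrt{k+1}$, let $w$ be the minimum of $\sigma_t^2$ over the block, and let $\La=\La(R,w)$. Let $L$ be the sum of $1/t$ over the block. By Lemma~\ref{l_block}, the sum of $\La L$ over all blocks diverges. Call a block {\em long} if $L\ge\La^{-1/2}$. The other blocks contribute at most $\sum_kCke^{-ck}<\infty$, so
\begin{equation}\label{eq_long}
 \sum_{\text{long blocks}}\min(1,\La L)=\infty .
\end{equation}

Fix a long block $[T_0,T_4)$ of large level; then $L\ge e^{cR^2}$. Cut it at $T_1<T_2<T_3$ so that the sum of $1/t$ over each of the four parts is at least $L/5$. In particular $2T_3<T_4$, and $\log t$ exceeds any fixed power of $R$ for $t\ge T_1$. We shall prove that
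\begin{equation}\label{eq_goal}
 \P_{T_1}\left(X_t\le a\text{ for some }t\in[T_1,T_4)\right)\ge c\min(1,\La L)\quad\text{on }\{Y_{T_1}\le e^R\}.
\end{equation}
This will finish the proof. Indeed, (\ref{eq_apriori}) gives $\P(\nu>T_1,\,Y_{T_1}>e^R)\le R^Ce^{-R/2}$, which is summable over the blocks. So, a.s.\ on $\{\nu=\infty\}$, the bound (\ref{eq_goal}) applies to all but finitely many long blocks. By (\ref{eq_long}) and the conditional Borel--Cantelli lemma, $\P(\nu=\infty)=0$.

Choose $\d\in(0,1]$ with $(16\d)^{1+\a}\le2\d_0$. Put $y_0=\d R^{-\g}$ and $\tau=\inf\{t\ge T_1:Y_t\le y_0\}$. Note that $X_t>a$ for $T_1\le t<\tau$.

\step{Step 3: the Lyapunov function.}
Define $V$ with $w'=w-R^{-2}$ in place of $w$. By Lemma~\ref{l_block}(c), $R^\g e^{-V(R)}$ is still of order $\La$. Let $q(y)=1/(1+e^{A(y-R)})$, where $A$ is a large constant. Set
$$
 f(y)=R^\g e^{-V(y)}q(y)\ \ (y\le R+2),\qquad f(y)=f(R+2)\ \ (y>R+2),
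$$
and $h(y)=\int_y^Rf(u)\,du$. On $(0,R+2)$ we have
$$
 h''=\big(V'+A(1-q)\big)f .
$$
On $[R,R+2]$ we have $|V'|\le C$ and $1-q\ge1/2$, so we can fix $A$ to make the bracket at least $1$ there. By Lemma~\ref{l_pot}(a),(b), the bracket is then positive on $(0,R+2)$ and at least $c$ on $[y_0/2,R+2)$. Thus $h$ is $C^1$, convex and decreasing. By Lemma~\ref{l_pot}(d),
\begin{equation}\label{eq_h2}
 h^+\le Rf,\qquad f\le Ch'',\qquad |(\log h'')'|\le R^C\qquad\text{on }[y_0/2,R+2).
\end{equation}
By Lemma~\ref{l_pot}(c),
\begin{equation}\label{eq_hb}
 h\le R^\g\int_0^\infty e^{-c(R^\g u)^{1+\a}}du\le C,\qquad c\La\le f\le C\La\ \text{ on }[R,\infty).
\end{equation}
Since $q(1-q)\ge e^{-A|y-R|}/4$, the same part of the lemma gives, on $(0,R+2)$,
\begin{equation}\label{eq_Lh2}
 mh'+\frac{w'}2h''=\frac{w'}2AR^\g e^{-V}q(1-q)\ge c\La .
\end{equation}

We claim that, for $t\in[T_1,T_3)$ and $y=Y_t>y_0$,
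\begin{equation}\label{eq_sub}
 \E_th(Y_{t+1})-h(y)\ge\frac{c\La+R^{-4}h(y)^+}t .
\end{equation}
First let $y\ge R+1$. Then $h(y)<0$ and $-m(y)\ge c(y-R)\ge cy/(R+1)$, so (\ref{eq_up}) gives $\E_t\D\le m(y)/(2t)\le-c/t$. By convexity the left side of (\ref{eq_sub}) is at least $-f(y)\E_t\D\ge c\La/t$.

Now let $y_0<y<R+1$; then $v_t\ge w$. If $|D|\le\ell_t$, then $|\D|\le2/\log^2t$, which is smaller than any fixed power of $1/R$. Convexity and (\ref{eq_h2}) therefore give, for every value of the jump,
$$
 h(y+\D)\ge h(y)+h'(y)\D+\tfrac12(1-R^{-3})h''(y)\D^2\1_{\{|D|\le\ell_t\}}.
$$
Moreover,
$$
 \E_t(\D^2;|D|\le\ell_t)\ge\frac{v_t}{t+1}-\frac{CR}{t\log^2t}\ge\frac{w-R^{-3}}t .
$$
Using (\ref{eq_up}), and absorbing its last term by means of $f\le Ch''$, we obtain
$$
 t\,\big(\E_th(Y_{t+1})-h(y)\big)\ge mh'+\frac{w-CR^{-3}}2h''\ge mh'+\frac{w'}2h''+\frac{h''}{4R^2}.
$$
Now (\ref{eq_sub}) follows from (\ref{eq_Lh2}) and (\ref{eq_h2}).

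\step{Step 4: reaching $y_0$.}
Let $Y_{T_1}\le e^R$ and $p=\P_{T_1}(\tau\le T_3)$. Use the term $c\La$ of (\ref{eq_sub}) on $[T_1,T_2)$. With (\ref{eq_hb}), this gives
$$
 \E_{T_1}h(Y_{T_2\wedge\tau})\ge-C\La e^R+c\La L(1-p).
$$
Use the other term on $[T_2,T_3)$. On $\{\tau>T_2\}$ it shows that
$$
 h(Y_{t\wedge\tau})\prod_{T_2\le s<t\wedge\tau}\left(1+\frac1{R^4s}\right)^{-1},\qquad T_2\le t\le T_3,
$$
is a submartingale. Since $h\le C$, we get
$$
 \E_{T_1}h(Y_{T_2\wedge\tau})\le Cp+Ce^{-L/(10R^4)}.
$$
Because $L\ge\La^{-1/2}\ge e^{cR^2}$, both $\La e^R$ and $e^{-L/(10R^4)}$ are $o(\La L)$ as $R\to\infty$. Comparing the two bounds, we find that either $p\ge1/2$ or $p\ge c\La L$.

\step{Step 5: from $y_0$ to $[0,a]$.}
Condition on $\F_\tau$, on the event $\{\tau\le T_3\}$, and put $r=y_0\sqrt\tau\ge X_\tau$. Run the process until it leaves $(a,16r]$, or until time $2\tau<T_4$ if that comes first. During this period
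$$
 X_t\mu_t\le\tfrac12R^{1-\a}(16y_0)^{1+\a}\le\d_0,
$$
so by Lemma~\ref{l_sqrt} the drift of $\sqrt{X_t}$ is at most $-cr^{-3/2}$. Hence the process exits above $16r$ with probability at most $1/4$. The mean length of the period is at most $Cr^2=Cy_0^2\tau$, so it lasts until time $2\tau$ with probability at most $Cy_0^2\le1/4$. Thus the process visits $[0,a]$ with probability at least $1/2$. With Step 4, this proves (\ref{eq_goal}). \Cox

The two theorems together give the test.

\begin{corollary}\label{c1}
Let $|\a|<1$, and assume (H1), (H2), (H3). Suppose that for large $t$ we have $0\le\mu_t\le b(t,X_t)$ on $\{X_t>a\}$, and
$$
 \mu_t=b(t,X_t),\qquad |v_t-\sigma_t^2|\le\frac C{\log\log t}\qquad\text{on }\{a<X_t\le(\ph(t)+2)\sqrt t\}.
$$
Then $X_t$ is recurrent if $J=\infty$, and transient if $J<\infty$.
\end{corollary}
\proof Apply Theorems~\ref{t1}(i) and~\ref{t2} with $\sigma_t^2\pm C/\log\log t$ in place of $\sigma_t^2$. This does not affect the convergence of $J$. Indeed, for a large constant $A$, the terms with $\ph(t)^2>A\log\log t$ have a finite sum in all three series, and the other terms change by bounded factors. \Cox

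\section{Special cases}\label{sec_spec}

\subsection{Case $\a=\b=1$}

For constant $\rho$, the transition at $\rho=1/2$ was found in~\cite{MV}; see also~\cite{Qin} for the closely related elephant random walk. The usual martingale $X_t/g_t$ of urn theory gives an exact test for every bounded $\rho(t)$, monotone or not.

\begin{thm}\label{t3}
Assume (H2). Let $0\le\rho(t)\le\bar\rho$ and $g_t=\prod_{1\le s<t}(1+\rho(s)/s)$.
\begin{itemize}
\item[(i)] If $\mu_t\le\rho(t)X_t/t$ on $\{X_t>a\}$ for large $t$, and $\sum g_t^{-2}=\infty$, then $X_t$ is recurrent.
\item[(ii)] If (H0) and (H3) hold, $\mu_t\ge\rho(t)X_t/t$ on $\{a<X_t\le g_t\}$ for large $t$, and $\sum g_t^{-2}<\infty$, then $X_t$ is transient.
\end{itemize}
\end{thm}
\proof Part (ii) is Lemma~\ref{l_surv}. For (i), define $\nu$ as in the proof of Theorem~\ref{t2}. Then $M_{t\wedge\nu}$, $t\ge T_*$, is a non-negative supermartingale, so it is a.s.\ bounded. For $T_*\le t<\nu$, the bound $|D|\le K$ implies $M_{t+1}\le(1+K/a)M_t$. By (\ref{eq_sqrt}) and (\ref{eq_Mvar}),
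$$
 \E_t\sqrt{M_{t+1}}-\sqrt{M_t}\le-cM_t^{-3/2}\left(\frac{B_2}{2g_{t+1}^2}-\frac{\bar\rho^2M_t^2}{t^2}\right)^+ .
$$
Hence the right sides have an a.s.\ finite sum over $T_*\le t<\nu$. On $\{\nu=\infty\}$ this contradicts $\sum g_t^{-2}=\infty$. \Cox

For example, $\rho(t)=1/2+c/\log t$ gives recurrence exactly when $c\le1/2$.

\subsection{Case $\a=-1$, $\b=0$}

This is the setting of Lamperti~\cite{La}, with a coefficient that depends on time. As in his work, the drift is compared with $s_t^2=\E_tD_{t+1}^2$, which need not converge, and recurrence means returning to some bounded set. Let $\eps(t)\ge0$ be non-increasing, and put
$$
 J_{-1}=\sum_{t\ge2}\frac{\eps(t)}{t\,(t^{\eps(t)/2}-1)},
$$
where the term is read as $2/(t\log t)$ if $\eps(t)=0$.

\begin{thm}\label{t4}
Assume (H2), and that $\E_t|D_{t+1}|^p\le C$ for some $p>2$.
\begin{itemize}
\item[(i)] If $2X_t\mu_t\le(1+\eps(t))s_t^2$ on $\{X_t>a\}$ for large $t$, and $J_{-1}=\infty$, then $\liminf X_t<\infty$ a.s.
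\item[(ii)] If (H3) holds, $2X_t\mu_t\ge(1+\eps(t))s_t^2$ on $\{X_t>a\}$ for large $t$, and $J_{-1}<\infty$, then $X_t$ is transient.
\end{itemize}
\end{thm}
For example, if $\eps(t)=2c\log\log\log t/\log t$, then $J_{-1}=\infty$ exactly when $c\le1$.

\medskip
\proof Let $\pi(\eps,n)=1/\int_0^ne^{\eps u}du$, so that $J_{-1}=\sum\pi(\eps(t),\frac12\log t)/t$. The function $\pi$ decreases in both arguments, and
\begin{equation}\label{eq_pi}
 \pi(\eps,n)\le(1+e^{\eps n'})\,\pi(\eps,n+n')\ \ (0\le n'\le n),\qquad
 \int_0^ne^{-\eps u}du=\frac{e^{-\eps n}}{\pi(\eps,n)} .
\end{equation}
We may assume $p<3$. Let $\lambda=(p-2)/2$ and $x_1=2^{1/\lambda}$. For $\eps\in[0,\lambda/2]$ and large $r$, define
$$
 F_\pm(x)=\int_{x_1}^{(x\vee x_1)\wedge2r}u^{-1-\eps}(1\pm u^{-\lambda})\,du .
$$
Let $X_t=x\in(2x_1,r]$. For $|D|\le x/2$, the remainder in the second-order Taylor expansion of $F_\pm(x+D)$ is at most $C|D/x|^3\le C|D/x|^p$. For $|D|>x/2$ it is at most $C|D/x|^p\log x$. Hence
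$$
 \E_tF_\pm(X_{t+1})-F_\pm(x)=F_\pm'(x)\left(\mu_t-\frac{(1+\eps)s_t^2}{2x}\right)\mp\frac{\lambda s_t^2}{2x^{2+\eps+\lambda}}+O\left(\frac{\log x}{x^p}\right).
$$
Since $2+\eps+\lambda\le p-\lambda/2$, the middle term dominates the last one for $x>x_0$, where $x_0\ge a+2x_1+K$ is a large constant independent of $\eps$ and $r$. So, while $x_0<X_t\le r$, the process $F_+(X_t)$ is a supermartingale if $2X_t\mu_t\le(1+\eps)s_t^2$, and $F_-(X_t)$ is a submartingale under the reverse inequality.

\step{Proof of (i).}
Let $T_j=\lceil e^{2j^2}\rceil$ and $\eps_j=\eps(T_j)$. Grouping the terms of $J_{-1}$ over $[T_{j-1},T_j)$ gives $\sum j\,\pi(\eps_j,(j-1)^2)=\infty$. The indices with $\eps_jj^2>4\log j$ contribute a finite amount. Call the other indices {\em good}. By (\ref{eq_pi}),
\begin{equation}\label{eq_good}
 \sum_{j\text{ good}}j\,\pi(\eps_j,j^2+j)=\infty .
\end{equation}
Fix a large $T_*$ and let $\nu=\inf\{t\ge T_*:X_t\le x_0\}$. The drift of $X_t^2$ is bounded above while $X_t>a$, so $\E(X_t^2;\nu>t)\le Ct$. By the Borel--Cantelli lemma, a.s.\ on $\{\nu=\infty\}$ we have $x_0<X_{T_j}\le e^{j^2+j/2}$ for all but finitely many $j$.

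Take a large good $j$, and suppose that these inequalities hold. Let $F=F_+$ with $\eps=\eps_j$ and $r=e^{j^2+j}$, and let $\tau$ be the first exit time from $(x_0,r)$ after $T_j$. Before $\tau$, the drift of $(F(2r)-F(X_t))^2$ is at least $cr^{-2-2\eps}$, by (H2). Since $r^\eps\le j^8$ and $F(2r)\le Cj^2$, we get $\E_{T_j}(\tau-T_j)\le j^Cr^2$. Therefore $\P_{T_j}(\tau\ge T_{j+1})\le j^Ce^{-2j}$. By optional stopping and (\ref{eq_pi}),
$$
 \P_{T_j}(X_\tau\le x_0)\ge\frac{F(r)-F(e^{j^2+j/2})}{F(r)}\ge\frac j4\,\pi(\eps_j,j^2+j).
$$
So, by (\ref{eq_good}), the conditional probabilities of visiting $[0,x_0]$ during $[T_j,T_{j+1})$ have an infinite sum a.s.\ on $\{\nu=\infty\}$. Hence $\nu<\infty$ a.s.

\step{Proof of (ii).}
Replacing $\eps(t)$ by $\min(\eps(t),1/\sqrt{\log t})$ preserves all the hypotheses. Let $t_n=\lceil n^2e^{2n}\rceil$ and $\eps_n=\eps(t_n)\le n^{-1/2}$. Grouping the terms of $J_{-1}$ over $[t_n,t_{n+1})$ gives $\sum\pi(\eps_n,n+2\log n)<\infty$. By (\ref{eq_pi}), $\sum\pi(\eps_n,n)<\infty$.

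Fix a large $T$, work on $\{X_T>a\}$, and let $\tau_n=\inf\{t\ge T:X_t\ge e^n\}$. Lemma~\ref{l_reach} with $g\equiv1$ gives $\P_T(\tau_{n+1}>t_n)\le C/n^2$ for large $n$. So a.s.\ $\tau_{n+1}\le t_n$ for all but finitely many $n$. Take $F=F_-$ with $\eps=\eps_n$ and $r=e^{n+1}$. By optional stopping and (\ref{eq_pi}), for large $n$ the probability of visiting $[0,x_0]$ during $[\tau_n,\tau_{n+1}\wedge t_n]$ is at most
$$
 \frac{F(2r)-F(e^n)}{F(2r)-F(x_0)}\le C(x_0)\,\pi(\eps_n,n).
$$
This is summable, so a.s.\ $X_t>x_0$ eventually. Since $x_0$ can be taken arbitrarily large, $X_t\to\infty$ a.s.\ on $\{X_T>a\}$. By (H3), these events cover almost the whole space. \Cox

\subsection{The role of (H1), and an open problem}

In Theorem~\ref{t1}(i), hypothesis (H1) cannot be replaced by the uniform integrability of the squared jumps assumed in~\cite{NN}. To see this, take $\a=0$, $a=16$, $\ph(t)=(\log t)^{1/8}$ for large $t$, and $p(x)=1/(x^2\log\log x)$. From $x\le a$ the walk steps by $+1$. From $x>a$ it jumps to $0$ with probability $p(x)$, and otherwise it steps by
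$$
 \pm1+\frac{b(t,x)+xp(x)}{1-p(x)},
$$
with equally likely signs. Above $a$ the drift is exactly $b(t,x)$. The squared jumps are uniformly integrable, (H2) and (H3) hold, and $J<\infty$ for every constant $\sigma^2$.

Nevertheless this walk is recurrent. Let $\nu$ be as in the proof of Theorem~\ref{t2}, and let $x_t=\sqrt t(\log t)^{1/4}$. Since $\E(X_t;\nu>t)\le C\ph(t)\sqrt t$, we have $\P(\nu=\infty,X_t>x_t)\to0$. As $\sum p(x_t)=\infty$, the ratio $\sum_{t\le n}p(x_t)\1_{\{X_t\le x_t\}}/\sum_{t\le n}p(x_t)$ tends to $1$ in probability on $\{\nu=\infty\}$. So $\sum p(X_t)=\infty$ a.s.\ on this event, and the conditional Borel--Cantelli lemma forces a jump to $0$. Hence $\nu<\infty$ a.s.

As in the classical test, we have assumed that $\ph$ is monotone. For $|\a|<1$ we do not know an exact criterion for arbitrary $\ph$. Nor do we know one when $v_t$ keeps depending on the position; in that case Theorems~\ref{t1} and~\ref{t2} give only the conditions corresponding to its upper and lower bounds.

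\section{Application to urn models}\label{sec_urn}

An urn contains $t$ balls of two colours at time $t$, and one ball is added at each step. Let $X_t$ be the absolute difference between the numbers of balls of the two colours. Its jumps are $\pm1$, so (H1), (H2), (H3) hold with $a=1/2$, and $v_t=1$ for large $t$. Recurrence means that the colours tie infinitely often.

First consider a Friedman-type urn whose rule changes with time. A ball is drawn uniformly and returned, together with a new ball which has the same colour with probability $(1+\rho(t))/2$, where $\rho(t)\in[0,1]$. Then $\mu_t=\rho(t)X_t/t$ whenever $X_t>0$. By Theorem~\ref{t3}, the number of ties is a.s.\ infinite if
$$
 \sum_t\prod_{s<t}\left(1+\frac{\rho(s)}s\right)^{-2}=\infty,
$$
and a.s.\ finite otherwise.

Next consider a non-linear urn with fading feedback. Fix $|\a|<1$ and $\kappa>0$. For large $t$, when $X_t>0$, add a ball of the leading colour with probability
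$$
 \frac12+\frac12\min\left\{1,\ \kappa\left(\frac{\log\log t}t\right)^{(1-\a)/2}\left(\frac{X_t}t\right)^\a\right\},
$$
and a ball of the other colour otherwise. Corollary~\ref{c1} applies with $\sigma_t^2=1$ and $\rho(t)=\kappa(\log\log t)^{(1-\a)/2}$. In accordance with (\ref{eq_kappa}), the colours a.s.\ tie infinitely often if
$$
 \kappa\le\frac12\left(\frac{2(1+\a)}{1-\a}\right)^{(1-\a)/2},
$$
and for every larger $\kappa$ one colour a.s.\ takes the lead for good.

\end{document}
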